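\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bnul}{\mathbf{0}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title{A short proof for parity check collections that correct all
correctable erasure patterns of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hollmann and Tolhuizen showed that, for $2\leq m\leq r$, the binary vectors of
length $r$ with first entry one and weight at most $m$ form a generic
$(r,m)$-erasure correcting set. By a separate and longer argument they showed
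that some of these vectors are superfluous when $m\geq3$ and $r$ is large.
Here we derive both theorems from a single observation: a unit vector remains
a unit vector if it is known only modulo its sum with another one.

First we obtain the construction from an admissible vector of smallest weight,
treating all erasure patterns of size up to $m$ at once. Then we obtain a
stronger form of the second theorem from an admissible vector of largest
weight.
\end{abstract}

\section{Introduction}

The subject of this note is the choice of parity checks for the iterative
erasure decoder of a binary linear code. This decoder repeatedly looks for a
check in its collection that meets the erased positions exactly once, and uses
it to fill in that position. When no check qualifies, the remaining erasures
form a \emph{stopping set} \cite{Di}. No decoder can resolve an erasure pattern
that covers the support of a nonzero codeword. All other patterns are called
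\emph{correctable}, and one would like a small collection of checks that
resolves those of size at most $m$.

Weber and Abdel-Ghaffar \cite{WA} found such a collection for the Hamming codes
and $m=3$. For patterns smaller than the minimum distance, Schwartz and Vardy
\cite{SV} and Han and Siegel \cite{HS} used sums of a bounded number of rows of
a parity check matrix. Hollmann and Tolhuizen \cite{HT} asked for a single list
of row combinations that serves every code of codimension $r$, and called it a
\emph{generic $(r,m)$-erasure correcting set}. Their main theorem
\cite[Thm.~4.1]{HT} states that for $2\leq m\leq r$ one can take the set
$\cA_{r,m}$ of all combinations of at most $m$ rows that include the first row.
Their second main result \cite[Thm.~5.6]{HT} removes part of $\cA_{r,m}$ when
$m\geq3$ and $r>2^{m-1}$. In \cite{HT2} they related generic sets to sets that
contain a solution of every system of $s$ independent linear equations.
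Ahlswede and Aydinian \cite{AA} pursued this connection and characterised
generic sets in terms of affine hyperplanes.\footnote{For the contents of
\cite{HT2} we rely on the accounts in \cite{AA,HT3}. Results of \cite{HT} are
numbered as in the arXiv version.}

The proof of the main theorem in \cite{HT}, repeated in \cite{HT3}, has two
parts. Patterns of size exactly $m$ are handled by choosing a basis among the
rows of a matrix, with one construction when the first row is nonzero and
another when it is zero. Smaller patterns are then reached through a separate
proposition, in which the matrix is enlarged by splitting a column. The proof
of the second result distinguishes four more cases, the last of which needs a
counting argument.

Our purpose is to replace all of this by one argument. After fixing notation in
Section~\ref{Sec:def}, we recall in Section~\ref{Sec:sol} that the problem is
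to select rows of a matrix that add up to a unit vector, and we note that some
such selection includes the first row. In Section~\ref{Sec:constr} we prove the
main theorem by looking at a \emph{smallest} such selection. In
Section~\ref{Sec:opt} we look at a \emph{largest} one in $\cA_{r,m}$, which
gives the second result in a stronger form. Section~\ref{Sec:concl} contains
some final comments. The proofs use nothing beyond elementary linear algebra.

\section{Notations and definitions}\label{Sec:def}

We work over $\F$, and all codes are linear. Boldface letters stand for row
vectors, and $\be_i$ is the $i$-th unit vector of the appropriate length. We
write $\supp(\bx)$ for the set of positions where $\bx$ has a one, and
$\wt(\bx)$ for their number. For a matrix $H$ and a set $E$ of column indices,
$H(E)$ is the submatrix formed by the columns in $E$.

An $r\times n$ matrix $H$ of rank $r$ is a parity check matrix of the code
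$C=\{\bx\in\F^n\mid H\bx^\top=\bnul^\top\}$, whose parity checks are the
vectors $\ba H$ with $\ba\in\F^r$. A set $E\subseteq\{1,\ldots,n\}$ is
\emph{$C$-correctable} if no nonzero word of $C$ has its support inside $E$.
The following is \cite[Def.~2.7]{HT}, written out in full.

\begin{defi}\label{generic}
Let $1\leq m\leq r$. We call $\cA\subseteq\F^r$ \emph{generic $(r,m)$-erasure
correcting} if, for all $n$, $H$ and $C$ as above and every $C$-correctable set
$E$ with $1\leq|E|\leq m$, some $\ba\in\cA$ satisfies $\wt(\ba H(E))=1$.
\end{defi}

Subsets of correctable sets are correctable. So with the checks $\ba H$,
$\ba\in\cA$, the decoder clears every correctable pattern of at most $m$
erasures.

\begin{defi}
A \emph{solution} for an $r\times k$ matrix $M$ is a vector $\ba\in\F^r$ with
$\wt(\ba M)=1$.
\end{defi}

In other words, the rows of $M$ selected by the ones of $\ba$ add up to a unit
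vector. Permuting the columns of $M$ does not change its solutions.

\section{Generic sets and solutions}\label{Sec:sol}

We begin with the standard translation into matrices
(cf.\ \cite[Prop.~3.2]{HT}).

\begin{lem}\label{matrix}
Let $1\leq m\leq r$. If $\cA\subseteq\F^r$ contains a solution for every
$r\times k$ matrix of rank $k$ with $1\leq k\leq m$, then $\cA$ is generic
$(r,m)$-erasure correcting.
\end{lem}

\begin{proof}
A dependency among the columns of $H(E)$ is a nonzero codeword with support
inside $E$. So if $E$ is correctable, then $H(E)$ has rank $|E|$.
\end{proof}

\begin{lem}\label{start}
Every $r\times k$ matrix $M$ of rank $k\geq1$ has a solution $\ba$ with
$a_1=1$.
\end{lem}

\begin{proof}
The map $\bx\mapsto\bx M$ is onto, so every unit vector is the image of a
solution. The span of the solutions is therefore mapped onto $\F^k$. It also
contains the kernel, since a solution plus a kernel vector is a solution.
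Hence the solutions span $\F^r$, and they cannot all begin with a zero.
\end{proof}

The principle that a spanning set does not fit in a hyperplane is used in a
similar way in the proofs of \cite[Thm.~4.1]{HT} and \cite[Thm.~2]{HS}.

\section{The construction of generic $(r,m)$-erasure correcting sets}
\label{Sec:constr}

We can now prove the main theorem of \cite{HT}.

\begin{theo}[Hollmann and Tolhuizen]\label{main}
For $2\leq m\leq r$, the set
\[ \cA_{r,m}=\{\ba\in\F^r\mid a_1=1,\ \wt(\ba)\leq m\} \]
is generic $(r,m)$-erasure correcting. It has
$\sum_{i=0}^{m-1}\binom{r-1}{i}$ elements.
\end{theo}

\begin{proof}
The size is found by choosing $i\leq m-1$ ones in positions $2,\ldots,r$.

In view of Lemma~\ref{matrix}, let $M$ be an $r\times k$ matrix of rank $k$
with $1\leq k\leq m$. By Lemma~\ref{start} there is a solution $\ba$ with
$a_1=1$. Take one of smallest weight, and order the columns so that
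$\ba M=\be_1$. The quotient space
\begin{equation}\label{Q}
 Q=\F^k/\{\bnul,\be_1+\be_k\}
 \quad\mbox{has dimension}\quad \max(k-1,1)\leq m-1 .
\end{equation}
If $\wt(\ba)>m$, then $\ba$ selects at least $m$ rows besides the first. These
are dependent in $Q$, so a nonempty subset of them adds up to $\bnul$ or to
$\be_1+\be_k$. Omitting this subset from the sum $\ba M$ leaves $\be_1$ or
$\be_k$. This gives a lighter solution that still begins with a one, a
contradiction. Hence $\ba\in\cA_{r,m}$.
\end{proof}

Let us compare this with the proof in \cite{HT}. No basis of rows is chosen,
and it makes no difference whether the first row is zero. Moreover, all
$k\leq m$ are covered together, so the passage from $m$ erasures to fewer
\cite[Props.~3.4 and~3.5]{HT} is not needed.

Omitting a dependent subset from a shortest sum is a familiar device: it shows
that the covering radius of a linear code is at most its codimension. Applied
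in $\F^m$ it would only give $\wt(\ba)\leq m+1$. Passing to $Q$, where two unit
vectors are identified, saves the one dimension that is required.

\section{Some optimality results}\label{Sec:opt}

The same quotient lets us add rows to a solution. As a result, the light
vectors of $\cA_{r,m}$ can be discarded when $r$ is large.

\begin{theo}\label{heavy}
Let $2\leq m\leq r$ and $w=\min(m-2,\,r-2^{m-1})$. Then
\[ \cA'_{r,m}=\{\ba\in\cA_{r,m}\mid\wt(\ba)>w\} \]
is generic $(r,m)$-erasure correcting.
\end{theo}

\begin{proof}
Let $M$ be as in the previous proof, where we found a solution in $\cA_{r,m}$.
Now take a solution $\ba\in\cA_{r,m}$ of largest weight, and order the columns
so that $\ba M=\be_1$. If $\wt(\ba)\leq w$, then at least $2^{m-1}$ rows are
not selected by $\ba$. By (\ref{Q}) the space $Q$ has fewer than $2^{m-1}$
nonzero elements, so in $Q$ one of these rows is zero or two of them are equal.
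Adding this row, or these two rows, to the sum $\ba M$ gives $\be_1$ or
$\be_k$. We obtain a heavier solution of weight at most $w+2\leq m$ that still
begins with a one, a contradiction. Hence $\ba\in\cA'_{r,m}$, and
Lemma~\ref{matrix} applies.
\end{proof}

The second main result of \cite{HT} follows at once.

\begin{cor}[{\cite[Thm.~5.6]{HT}}]\label{star}
Let $m\geq2$ and $r\geq2^{m-1}+1$. Let $\cB_{r,m}$ consist of those
$\ba\in\cA_{r,m}$ for which $\wt(\ba)\leq m-2$ and
$\supp(\ba)\subseteq\{1,\ldots,r-2^{m-1}\}$. Then
\[ |\cB_{r,m}|=\sum_{i=0}^{m-3}\binom{r-2^{m-1}-1}{i}, \]
and $\cA^*_{r,m}=\cA_{r,m}\setminus\cB_{r,m}$ is generic $(r,m)$-erasure
correcting.
\end{cor}

\begin{proof}
A vector of $\cB_{r,m}$ is specified by $i\leq m-3$ ones in positions
$2,\ldots,r-2^{m-1}$, which gives the size. Its weight is at most $w$, so
$\cA^*_{r,m}$ contains $\cA'_{r,m}$.
\end{proof}

The move from $\be_1$ to another unit vector already occurs in cases (i) and
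(iii) of the proof in \cite{HT}, and case (iv) there is a pigeonhole argument
modulo $\be_1$. Counting modulo $\be_1+\be_k$ instead is what removes the case
distinction.

For $m\geq4$ and $r\geq2^{m-1}+2$, Theorem~\ref{heavy} is strictly stronger
than Corollary~\ref{star}, since it also discards $\be_1+\be_r$. For large $r$
it takes the following form.

\begin{cor}\label{layers}
If $m\geq2$ and $r\geq2^{m-1}+m-2$, then the vectors in $\F^r$ with first entry
one and weight $m-1$ or $m$ form a generic $(r,m)$-erasure correcting set of
size $\binom{r}{m-1}$.
\end{cor}

\begin{proof}
Here $w=m-2$, and $\binom{r-1}{m-2}+\binom{r-1}{m-1}=\binom{r}{m-1}$.
\end{proof}

It is shown in \cite[Prop.~5.3]{HT} that for $r\geq m\geq3$, the set
$\cA_{r,m}$ ceases to be generic $(r,m)$-erasure correcting when any one vector
of weight $m-1$ or $m$ is deleted. So for $m\geq3$ the set in
Corollary~\ref{layers} is the unique inclusion-minimal generic $(r,m)$-erasure
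correcting subset of $\cA_{r,m}$.

\section{Concluding remarks}\label{Sec:concl}

We have obtained both main results of \cite{HT} from the dimension count
(\ref{Q}), by choosing a solution of smallest or of largest weight. The
argument is specific to the binary field, where the affine line through two
unit vectors has no further points.

The minimality in Section~\ref{Sec:opt} concerns subsets of $\cA_{r,m}$ only.
For fixed $m$, a random choice gives generic $(r,m)$-erasure correcting sets of
size linear in $r$ \cite{HT2,HT3}. Further bounds on the smallest possible size
can be found in \cite{AA}.

\end{document}
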